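\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\def\pa{\partial}
\def\al{\alpha}
\def\ii{\textrm i}
\def\ee{\textrm e}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tp}{\tilde\psi}
\newcommand{\tJ}{\tilde J}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Pb}{P_{\textrm{bounce}}}
\newcommand{\Pc}{P_{\textrm{recollapsing}}}

\begin{document}

\title{Wheeler-DeWitt singularities and Huygens' principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how likely a Bohmian universe is to avoid the big bang and the big crunch, in the Wheeler-DeWitt quantization of the flat Friedmann-Lema\^itre-Robertson-Walker and Bianchi I models with free massless scalar fields. For the isotropic model with one field, Falciano, Pinto-Neto and Struyve found a bounce probability of at most $1/2$, using a modified dynamics in which the field serves as time. We use the standard dynamics, which has no preferred clock, and show that $|\psi|^2$ induces a finite measure on the non-recurrent trajectories. The possible bounce probabilities are then fixed by the dimension $1+d$ of minisuperspace. They fill the interval $[0,1/2]$ if $d=3,5,7,\dots$, and the interval $[0,1]$ otherwise. The bound $1/2$ therefore holds for all regular wave functions precisely when the Wheeler-DeWitt equation obeys Huygens' principle. In all other cases, which include the vacuum Bianchi I model, we give wave functions with bounce probability one and no singular trajectory at all. For the isotropic model with one field we also derive an exact formula for the probability, which agrees with the earlier one for positive frequency states without backflow.
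\end{abstract}

\maketitle

\section{Introduction}
In Bohmian quantum cosmology the universe has an actual metric, guided by the wave function. Whether there is a big bang or a big crunch is then a question about that metric, as it is in general relativity \cite{review}. The simplest test case is the Wheeler-DeWitt quantization of the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) model with a free massless scalar field $\phi$. Here some Bohmian trajectories are singular while others bounce or oscillate \cite{colistete00,pinto12}, whereas the consistent histories approach always gives a singularity \cite{craig10}. Falciano, Pinto-Neto and Struyve \cite{fps} made the Bohmian statement quantitative. For a normalized state with left- and right-moving parts $\Psi_L$ and $\Psi_R$, they obtained
\be
\Pb=\min\left(\|\Psi_L\|^2,\|\Psi_R\|^2\right)\leqslant \tfrac12 \,.
\label{fps}
\en

To get a probability, however, they had to promote $\phi$ to a time variable and change the guidance equation. They regard the new dynamics as the less natural one, and it has no built-in proper time. Their argument also uses the ordering of trajectories on a line, so it does not apply when there are more degrees of freedom. For the standard dynamics they leave the probability undefined, because $|\psi|^2$ is not normalizable.

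Later work has removed the singularity by changing the theory, through loop quantization \cite{struyve17} or, for a model with dust, through the operator ordering \cite{demaerel19}. For the Bianchi I model, singularity avoidance has been inferred from the decay of wave packets \cite{kiefer19}, and Bohmian trajectories have been computed for particular wave functions \cite{pinto00,vishal26}. Closest to our approach is recent work by Sengupta and Moniz \cite{sengupta26}. They weight standard trajectories of a two-packet state by the flux through a slice of constant volume, and find numerically that their sample bounces. As they note, a fraction defined in this way refers to the chosen slice.

The goal of this paper is to find the bounce probability for the standard dynamics, with no choice of clock or slice, and with any number $d$ of degrees of freedom besides the volume. We consider a class of regular wave functions, which contains all those with smooth and rapidly decreasing Cauchy data. We will see that almost every trajectory is either recurrent, and then non-singular, or classical at both ends. On trajectories of the second kind $|\psi|^2$ induces a finite measure. Our main result is that the resulting bounce probability has the range
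\be
\begin{cases}
[0,\tfrac12] & \textrm{for } d=3,5,7,\dots\,,\\
[0,1] & \textrm{for } d=1 \textrm{ and } d=2,4,6,\dots\,.
\end{cases}
\label{main}
\en
The first line lists exactly the dimensions in which the wave equation obeys the strong Huygens principle \cite{courant}. So for the Bianchi I model with one scalar field the probability of a singularity is at least $1/2$, while without the field it can be zero.

Several of our tools are known. The Klein-Gordon flux is the usual semi-classical measure in quantum cosmology \cite{hawking86,vilenkin89}. Measures on world lines obtained from a conserved current were studied in \cite{tumulka01,nikolic08}, and flux arguments underlie the existence theory of Bohmian trajectories \cite{berndl95}. The absence of flux into singular metrics was proposed as a criterion in \cite{demaerel19}. We also use Penrose's compactification \cite{penrose65} and Friedlander's radiation fields \cite{friedlander80}, whose different behavior in odd and even dimensions is familiar from scattering theory \cite{lax67,cote21}. To our knowledge, it has not been observed before that this difference controls the probability of a singularity.

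The paper is organized as follows. Section \ref{models} introduces the models. In section \ref{flux} we compactify minisuperspace and compute the flux through its boundary. In section \ref{measure} we classify the trajectories and construct their distribution. Section \ref{huygens} contains the proof of \eqref{main}. In section \ref{clock} we derive an exact formula for $d=1$ and compare it with \eqref{fps}.

\section{Flat minisuperspace models and Bohmian mechanics}\label{models}
The Bianchi I metric is
\be
ds^2=N^2dt^2-\sum_{i=1}^3\ee^{2\al+2\beta_i}(dy^i)^2\,,
\label{metric}
\en
with $\beta_{1,2}=\beta_+\pm\sqrt3\beta_-$ and $\beta_3=-2\beta_+$. The flat FLRW metric has $\beta_\pm=0$. We couple the metric to $n$ free massless homogeneous scalar fields, and collect the suitably rescaled fields and the anisotropies $\beta_\pm$ (when present) in a vector $x\in{\mathbb R}^d$. Thus $d=n$ for the FLRW model and $d=n+2$ for the Bianchi I model, and we assume $d\geqslant1$. The Lagrangian is
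\be
L=\frac{\ee^{3\al}}{2N}\left(|\dot x|^2-\dot\al^2\right)\,.
\en
In proper time, $d\tau=Ndt$, the non-static classical solutions are
\be
x=\omega\al+x_0\,,\qquad \ee^{3\al}\frac{d\al}{d\tau}=p\neq0\,,
\label{classical}
\en
with $\omega$ a unit vector. Each of them reaches zero volume, $\al=-\infty$, in finite proper time. This is what we mean by a singularity.

The Wheeler-DeWitt equation is\footnote{For $d>1$ the operator ordering matters. Up to a rescaling of $\psi$, we use the conformally covariant ordering, which does not depend on how the lapse is scaled before quantization \cite{halliwell88,kiefer19}.}
\be
\pa_\al^2\psi-\nabla^2\psi=0\,.
\label{wdw}
\en
It conserves the Klein-Gordon current
\be
J=\left(-\im\psi^*\pa_\al\psi,\ \im\psi^*\nabla\psi\right)\,.
\en
The standard guidance equation \cite{review} for $q=(\al,x)$ reads
\be
\frac{dq}{dt}=N\ee^{-3\al}\frac{J}{|\psi|^2}\,.
\label{guidance}
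\en
The trajectories are therefore the integral curves of $J$. Since $J$ vanishes at nodes of $\psi$, a non-static trajectory never meets a node. In proper time the dynamics preserves the measure
\be
\ee^{3\al}|\psi|^2\,d\al\,d^dx\,.
\label{equil}
\en

\section{Wheeler-DeWitt equation and asymptotic fluxes}\label{flux}
Write $x=r\omega$, with $r\geqslant0$ and $\omega\in S^{d-1}$, and define $T$ and $\theta$ by $\al\pm r=\tan[(T\pm\theta)/2]$. Then
\be
\al=\frac{\sin T}{\Omega}\,,\quad x=\frac{\omega\sin\theta}{\Omega}\,,\quad \Omega=\cos T+\cos\theta\,.
\label{coords}
\en
We regard $(\theta,\omega)$ as polar coordinates on $S^d$. Minisuperspace is mapped conformally onto the region
\be
D=\{|T|+\theta<\pi\}
\en
of the cylinder ${\mathbb R}\times S^d$ \cite{penrose65}. The boundary of $D$ consists of finitely many corner points and the two hypersurfaces
\be
\I^\pm=\{\theta=\pi\mp T,\ 0<\theta<\pi\}\,.
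\en
On these, $\Omega=0$ and $d\Omega\neq0$. The volume is infinite on $\I^+$ and zero on $\I^-$.

With $\nu=(d-1)/2$ and $\psi=\Omega^\nu\tp$, equation \eqref{wdw} becomes
\be
\pa_T^2\tp-\Delta_{S^d}\tp+\nu^2\tp=0\,.
\label{cyl}
\en
For $d\geqslant2$ we call $\psi$ {\em regular} if $\tp$ extends to a smooth solution on the whole cylinder. Such solutions are of the form
\be
\tp=\sum_{l\geqslant0}\ee^{-\ii(l+\nu)T}Y_l^++\sum_{l\geqslant0}\ee^{\ii(l+\nu)T}Y_l^-\,,
\label{modes}
\en
where $Y_l^\pm$ are spherical harmonics of degree $l$ on $S^d$, with rapidly decreasing norms.

For $d=1$ we write $x=\phi$ and
\be
\psi=\psi_L(\al+\phi)+\psi_R(\al-\phi)\,.
\label{lr}
\en
We call $\psi$ regular if $\psi_L(\tan y)$ and $\psi_R(\tan y)$ are smooth on $[-\pi/2,\pi/2]$. In this case $\omega=\pm1$, and we replace the cylinder by the plane with coordinates $(T,\omega\theta)$, in which $D$ is a square. Extending the two functions of $y$ smoothly, so that they are constant for large $|y|$, extends $\tp$ to this plane.

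In every dimension, Schwartz data at $\al=0$ give a regular wave function, because they correspond to smooth data at $T=0$ which vanish to infinite order at $\theta=\pi$. From now on all wave functions are regular.

The vector field
\be
\tJ=\left(-\im\tp^*\pa_T\tp,\ \im\tp^*\nabla_{S^d}\tp\right)
\en
is smooth, bounded and divergence-free. Its flow $G_s$ therefore exists for all $s$ and preserves the volume $dV$ of the cylinder. In $D$ we have $J=\Omega^{d+1}\tJ$ and $d\al\,d^dx=\Omega^{-d-1}dV$. So the Bohmian trajectories are the portions of the flow lines of $\tJ$ that lie in $D$, and
\be
\frac{d\tau}{ds}=\frac{\ee^{3\al}|\tp|^2}{\Omega^2}\,,\qquad
\ee^{3\al}|\psi|^2d\al\,d^dx=\frac{d\tau}{ds}\,dV\,.
\label{tau}
\en

The radiation fields of $\psi$ are
\be
F_\pm(w,\omega)=\lim_{r\to\infty}r^\nu\psi(w\pm r,r\omega)=(\sin\theta)^\nu\,\tp\big|_{\I^\pm}\,,
\label{rad}
\en
where $w=-\cot T$ on both $\I^+$ and $\I^-$. The flux of $\tJ$ through $\I^\pm$, counted positively towards larger $T$, is $(\tJ^T\pm\tJ^\theta)(\sin\theta)^{2\nu}dT\,d\omega$. Since $\pa_T\mp\pa_\theta$ is the derivative along $\I^\pm$, this equals $j_\pm\,dw\,d\omega$, with
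\be
j_\pm=-\im F_\pm^*\pa_wF_\pm\,.
\label{j}
\en
We define the absolute fluxes and the net flux by
\be
\Phi_\pm=\int|j_\pm|\,dw\,d\omega\,,\qquad Q=\int j_+\,dw\,d\omega\,.
\en
They are finite, because $\tJ$ is smooth on the compact closure of $D$.

\section{Clock-free probability distribution}\label{measure}
We call a trajectory {\em transient} if, in both directions, it reaches $\I^+\cup\I^-$ transversally at a finite value of $s$. We call it {\em recurrent} if it stays in $D$ for all $s$ and returns arbitrarily close to one of its points as $s\to\infty$ and as $s\to-\infty$. Static and cyclic universes are recurrent. Let us first show that almost every point of $D$ lies on a trajectory of one of these two kinds.

The map $(s,z)\mapsto G_s(z)$, defined on ${\mathbb R}\times\I^\pm$, is critical exactly where $\tJ(z)$ is tangent to $\I^\pm$. By Sard's theorem, the flow lines that are somewhere tangent to $\I^\pm$ fill a set of zero volume. So do the flow lines through the corners. Hence almost every trajectory that leaves $D$ does so transversally through $\I^\pm$.

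Now let $K_+$ be the set of points whose forward orbit stays in $D$, and $K$ the set of points whose entire orbit stays in $D$. The sets $G_m(K_+)$, $m=0,1,\dots$, decrease to $K$, and they all have the same finite volume. So $K_+\setminus K$ has zero volume, and the same argument applies to backward orbits. Almost every point outside $K$ is thus transient. Almost every point of $K$ is recurrent, by Poincar\'e's recurrence theorem.

A recurrent trajectory spends an infinite proper time in a compact region of minisuperspace, both in the past and in the future. It is therefore non-singular.

Consider next an end of a transient trajectory. There $d\Omega/ds\neq0$ and $|\sin T|=\sin\theta\neq0$. Also $\tp\neq0$, since $\tJ\neq0$. By \eqref{coords}, we can use $1/\al=\Omega/\sin T$ as a smooth parameter up to the boundary, and $x/\al$ is a smooth function of it, whose boundary value is a unit vector $\omega_0$. By \eqref{tau},
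\be
\ee^{3\al}\frac{d\al}{d\tau}=\frac1{|\tp|^2}\left(\Omega\frac{d\sin T}{ds}-\sin T\frac{d\Omega}{ds}\right)\,,
\en
which is also smooth and does not vanish at the boundary. Hence
\begin{align}
x&=\omega_0\al+x_0+O(1/|\al|)\,,\nonumber\\
\ee^{3\al}\frac{d\al}{d\tau}&=p+O(1/|\al|)\,,\qquad p\neq0\,.
\label{asym}
\end{align}
So the trajectory approaches a classical solution \eqref{classical}. An end on $\I^-$ is a singularity, reached in finite proper time. An end on $\I^+$ takes infinite proper time.\footnote{In fact all causal geodesics of \eqref{metric} are complete towards such an end. Their affine parameter obeys $d\lambda=d\tau\,(m^2+\sum_ik_i^2\ee^{-2\al-2\beta_i})^{-1/2}$, with constant $m$ and $k_i$. Since $|\beta_i|\leqslant2|x|\leqslant2\al+\textrm{const}$, equation \eqref{asym} bounds $|d\lambda/d\al|$ from below by a positive multiple of $\ee^{2\al}$.}

We can now introduce the distribution. Label a transient trajectory by the point $z$ where it enters $D$. The map $(s,z)\mapsto G_s(z)$ is one-to-one until the trajectory leaves $D$. As the flow preserves volume, in these coordinates $dV=ds\,|j|\,dw\,d\omega$, with $j=j_\pm(z)$. Using \eqref{tau}, we find on the union of the transient trajectories
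\be
\ee^{3\al}|\psi|^2\,d\al\,d^dx=d\tau\,d\mu\,,\qquad d\mu=|j|\,dw\,d\omega\,.
\label{mu}
\en
So $\mu$ is what remains of the invariant measure \eqref{equil} once the time along each trajectory is divided out, much as in the classical construction of \cite{gibbons87}.

The first equation in \eqref{mu} determines $\mu$ uniquely. (Integrate it against a function which is supported on a given set of trajectories and has unit $\tau$-integral on each.) In particular, labeling by exit points gives the same measure. A different lapse $N(q)$ divides both the invariant density and $d\tau$ by $N$, so it also gives the same measure. Moreover, up to a set of zero flux, every point of $\I^\pm$ is an end of a transient trajectory. Otherwise the exceptional points would sweep out a positive volume which is neither transient nor recurrent.

As in \cite{fps}, there are four types of universe. We call a transient trajectory expanding if it runs from $\I^-$ to $\I^+$, contracting if it runs from $\I^+$ to $\I^-$, recollapsing if both ends are on $\I^-$, and bouncing if both ends are on $\I^+$. Only the last type is non-singular. Denote their measures by $\mu_e$, $\mu_c$, $\mu_r$ and $\mu_b$. Counting ends gives
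\begin{align}
\Phi_+&=2\mu_b+\mu_e+\mu_c\,,\nonumber\\
\Phi_-&=2\mu_r+\mu_e+\mu_c\,,\qquad Q=\mu_e-\mu_c\,.
\label{count}
\end{align}
The total measure is $(\Phi_++\Phi_-)/2$, which is finite. Whenever it is non-zero, we divide by it to obtain probabilities. These are conditional on the universe being transient. Giving weight to recurrent universes could only lower the probability of a singularity. From \eqref{count},
\be
\Pb-\Pc=\frac{\Phi_+-\Phi_-}{\Phi_++\Phi_-}\,.
\label{key}
\en

The probabilities depend continuously on the wave function. To see this, let $\tp_m\to\tp$ together with two derivatives, uniformly near the closure of $D$. Suppose that $z$ is the entry point of a transient trajectory of $\tp$. Because both ends are transversal, for large $m$ it is also the entry point of a transient trajectory of $\tp_m$, of the same type. By Fatou's lemma, the lower limit of each of the four measures is at least its value for $\tp$. Their sum converges, since $\Phi_\pm$ do. Hence each of them converges.

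\section{Singularities and Huygens' principle}\label{huygens}
By \eqref{key}, we need to compare the radiation fields at zero and at infinite volume. For $d\geqslant2$, consider the map
\be
(T,\theta,\omega)\mapsto(T+\pi,\pi-\theta,-\omega)\,.
\en
It takes $\I^-$ to $\I^+$ and preserves $w$ and $\sin\theta$. Spherical harmonics acquire the factor $(-1)^l$, so the two sums in \eqref{modes} are multiplied by $\ee^{-\ii\pi\nu}$ and $\ee^{\ii\pi\nu}$ respectively.

First, let $d=3,5,7,\dots$. Then $\nu$ is an integer, the two factors agree, and
\be
F_+(w,-\omega)=(-1)^\nu F_-(w,\omega)\,.
\en
This is an expression of Huygens' principle. It implies $\Phi_+=\Phi_-$, so that
\be
\Pb=\Pc\leqslant\tfrac12\,.
\label{half}
\en
This holds even though $\psi=\Omega^\nu\tp$ tends to zero at the singularity.

The bound is attained. Take
\be
\tp=\cos\nu T+\ii\cos[(\nu+1)T]\cos\theta\,.
\label{sym}
\en
Since $\pa_T\tp=0$ at $T=0$, no trajectory crosses this slice, and $\mu_e=\mu_c=0$. On $\I^+$ we have $\cos\theta=-\cos T$, so the ratio $\im\tp/\re\tp$ goes from $-1$ to $0$ as $T$ goes from $0$ to $\pi/(2\nu+2)$. The phase is not constant there, hence $\Phi_+>0$ and $\Pb=1/2$.

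Second, let $d$ be even. The two factors are now opposite, and solutions have tails inside the light cones of minisuperspace. We will use this to build real solutions $f$ and $g$ which do not overlap for $\al<0$, but do overlap at large volume. The current of $f+\ii g$ vanishes wherever they do not overlap.

The Gegenbauer polynomials $C_l^\nu(\cos\theta)$ are spherical harmonics on $S^d$. Their generating function gives, for $\im T<0$,
\begin{align}
W(T,\theta)&=\sum_{l\geqslant0}\ee^{-\ii(l+\nu)T}C_l^\nu(\cos\theta)\nonumber\\
&=(2\cos T-2\cos\theta)^{-\nu}\,,
\end{align}
where the branch is positive for imaginary $T$. As $T$ approaches the real axis,
\be
W=\frac{1}{|2\cos T-2\cos\theta|^\nu}\times
\begin{cases}
1\,,& |T|<\theta\,,\\
\ee^{\mp\ii\pi\nu}\,,& \theta<\pm T<2\pi-\theta\,.
\end{cases}
\label{W}
\en
Because $\nu$ is half an odd integer, $W$ is real in the first region and imaginary in the second.

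Choose a smooth function $h\geqslant0$, not identically zero, with support in $(-\delta,\delta)$, where $\delta=\pi/8$. Define
\be
U(T,\theta)=\int db\,h(b)\,W(T-b-\ii0,\theta)\,.
\en
The smearing multiplies the $l$-th term of $W$ by a coefficient that decreases faster than any power of $l$. So $U$ is a smooth solution of \eqref{cyl}. By \eqref{W}, it is real for $\theta>|T|+\delta$ and imaginary for $\theta+\delta<|T|<2\pi-\theta-\delta$. Our wave function is
\be
\tp=f+\ii g\,,\quad f=\im U(T,\theta)\,,\quad g=\re U(T-\tfrac\pi2,\theta)\,.
\label{even}
\en

Consider the part of $D$ where $T<0$. There $f$ vanishes for $T+\theta>\delta$, and $g$ vanishes for $T+\theta<\pi/2-\delta$. (The other condition for $g$, namely $\theta-T<3\pi/2-\delta$, holds throughout $D$.) Since $\delta<\pi/2-\delta$, one of the two functions vanishes in a neighborhood of every point. Hence
\be
J=0\qquad\textrm{for all }\al\leqslant0\,.
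\label{zero}
\en
It follows that $\Phi_-=0$, and that every non-static trajectory stays in the region $\al>0$.

It remains to show that $\Phi_+>0$. Take the part of $\I^+$ with $9\pi/16<T<11\pi/16$. There $\theta=\pi-T$ satisfies both $\theta+\delta<T<2\pi-\theta-\delta$ and $\theta>|T-\pi/2|+\delta$. So \eqref{W} gives
\begin{align}
f&=-\sin\pi\nu\int\frac{h(b)\,db}{\left[-4\cos(T-\frac b2)\cos\frac b2\right]^\nu}\,,\nonumber\\
g&=\int\frac{h(b)\,db}{\left[4\cos(T-\frac\pi4-\frac b2)\cos(\frac\pi4+\frac b2)\right]^\nu}\,,
\end{align}
with $\sin\pi\nu=\pm1$. In the first integral $T-b/2$ lies in $(\pi/2,3\pi/4)$, so $|f|$ is positive and has a negative derivative. In the second, $T-\pi/4-b/2$ lies in $(\pi/4,\pi/2)$, so $g$ is positive and has a positive derivative. Therefore $f\,dg/dT-g\,df/dT\neq0$, and $j_+\neq0$ on this interval. By \eqref{key}, the wave function \eqref{even} has $\Pb=1$.

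Third, let $d=1$. From \eqref{lr} and \eqref{rad},
\begin{align}
F_+(w,-1)&=F_-(w,1)+\psi_R(\infty)-\psi_R(-\infty)\,,\nonumber\\
F_+(w,1)&=F_-(w,-1)+\psi_L(\infty)-\psi_L(-\infty)\,.
\end{align}
If $\psi_L$ and $\psi_R$ are square integrable, as in \cite{fps}, their limits vanish. Then $\Phi_+=\Phi_-$ and \eqref{half} holds again. In general, however, the constants are present. They are the tails of the wave equation in one spatial dimension. Take
\be
\psi=\sigma(\al-\phi)+\ii\,\sigma(\al+\phi)\,,\qquad\sigma(w)=\frac1{1+\ee^{-w}}\,.
\label{one}
\en
This wave function is bounded and has no nodes. It has $j_-=0$ and $j_+(w,\pm1)=\pm\sigma'(w)$, so that $\Phi_-=0$, $\Phi_+=2$ and $\Pb=1$.

The trajectories of \eqref{one} can be found explicitly. With $\chi=\sigma(\al-\phi)\sigma(\al+\phi)$, the current is $J=(-\pa_\phi\chi,\pa_\al\chi)$, and it vanishes nowhere. Solving $\chi=1/(1+C)$ gives
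\be
\ee^\al=\frac{\cosh\phi+\sqrt{\cosh^2\phi+C}}{C}\,,\qquad C>0\,.
\en
These curves fill all of minisuperspace, and $\chi$ is uniformly distributed on $(0,1)$. So in this case every trajectory bounces, and none is recurrent.

Finally, we show that all smaller values of $\Pb$ occur. Let $\psi_1$ be the wave function \eqref{sym}, \eqref{even} or \eqref{one}, according to the dimension. In each case $\mu_e=\mu_c=0$, so $Q(\psi_1)=0$. Let $\psi_0$ be given by $\tp_0=\ee^{-\ii\nu T}$ for $d\geqslant2$, and by $\psi_0=(\al+\phi-\ii)^{-2}$ for $d=1$. It has $j_+\geqslant0$ and $Q(\psi_0)>0$. No trajectory enters through $\I^+$, so $\Pb=0$ for $\psi_0$.

Since $Q$ is a Hermitian form, we can choose the constant phase of $\psi_0$ so that the cross term in $Q$ vanishes. The wave function $(1-\lambda)\psi_1+\lambda\psi_0$ then has $\Phi_+\geqslant Q=\lambda^2Q(\psi_0)$. Its probabilities are therefore defined for all $0\leqslant\lambda\leqslant1$, and by continuity $\Pb$ takes every value between those for $\psi_0$ and $\psi_1$.

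In summary, the set of values of $\Pb$ is $[0,1/2]$ for $d=3,5,7,\dots$ and $[0,1]$ for all other $d$. This proves \eqref{main}. Continuity also shows that exceeding $1/2$ needs no fine tuning. For $d=1$ and even $d$, and any $\epsilon>0$, the wave functions with $\Pb>1-\epsilon$ form a non-empty open set. For even $d$ this set contains finite sums of the modes \eqref{modes}.

A wave packet in a single frequency sector cannot exceed $1/2$, even when Huygens' principle fails. Let $d\geqslant2$ and
\be
\psi=\int d^dk\,\ee^{\ii k\cdot x}\left[a_+(k)\ee^{-\ii|k|\al}+a_-(k)\ee^{\ii|k|\al}\right]\,,
\en
with $a_\pm$ smooth and compactly supported away from $k=0$. Stationary phase in the angular integral gives
\be
F_\pm(w,\pm\omega)=\ee^{\mp\ii\pi\nu/2}u_+(w,\omega)+\ee^{\pm\ii\pi\nu/2}u_-(w,\omega)\,,
\en
where $u_\pm=(2\pi)^\nu\int_0^\infty d\kappa\,\kappa^\nu a_\pm(\pm\kappa\omega)\ee^{\mp\ii\kappa w}$. Suppose that $\psi$ has positive frequency with respect to $\phi=x_1$, so that $a_\pm$ are supported in $k_1>0$. For each $\omega$, one of $u_\pm$ then vanishes identically. So $F_+(w,\omega)$ and $F_-(w,-\omega)$ differ by a phase that does not depend on $w$, and \eqref{half} holds.

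\section{Singularities and the scalar field clock}\label{clock}
For $d=1$ we can determine all four probabilities, for every regular wave function. Define
\be
A(w)=\int_{-\infty}^w\im\psi_L^*\psi_L'\,,\qquad B(w)=\int_{-\infty}^w\im\psi_R^*\psi_R'\,,
\en
and
\be
\chi=A(\al+\phi)-B(\al-\phi)+\im\psi_R^*\psi_L\,.
\en
This function is smooth on the closed square, and $J=(-\pa_\phi\chi,\pa_\al\chi)$. So $\chi$ is constant on trajectories, and the absolute flux through a curve is the integral of $|d\chi|$. Let
\be
\Phi_0=\inf_\Gamma\int_\Gamma|d\chi|\,,
\en
where $\Gamma$ ranges over the piecewise smooth curves in the closed square that join the corners $T=0$, $\omega\theta=\pm\pi$. We claim that
\be
\mu_e+\mu_c=\Phi_0\,,
\label{cut}
\en
which is a planar version of the max-flow min-cut theorem.

Let $n(c)$ be the number of expanding or contracting trajectories with $\chi=c$, so that $\mu_e+\mu_c=\int n(c)\,dc$. Each of them separates the two corners, and hence meets $\Gamma$. So $\chi$ takes the value $c$ at least $n(c)$ times on $\Gamma$, which gives $\int_\Gamma|d\chi|\geqslant\mu_e+\mu_c$.

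For the opposite inequality, let $\eta(q)$ be the infimum of $\int|d\chi|$ over curves from the first corner to $q$. This function is Lipschitz and constant on trajectories. Along $\I^+$ it satisfies $|d\eta|\leqslant|d\chi|$ almost everywhere, and integrating from one corner to the other gives $\Phi_0=\int_{\I^+}d\eta$. The ends of the bouncing trajectories come in pairs, and the exit point depends smoothly on the entry point. At paired points $\chi$ has the same value while $d\chi$ has opposite signs, so the pairing reverses the orientation of $\I^+$. Since $\eta$ also has the same value at paired points, their contributions to $\int d\eta$ cancel. The rest of $\I^+$ contributes at most its absolute flux, which is $\mu_e+\mu_c$. This proves \eqref{cut}.

Combining \eqref{cut} with \eqref{count}, we obtain
\begin{align}
\Pb&=\frac{\Phi_+-\Phi_0}{\Phi_++\Phi_-}\,,&
\Pc&=\frac{\Phi_--\Phi_0}{\Phi_++\Phi_-}\,,\nonumber\\
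P_{\textrm{expanding}}&=\frac{\Phi_0+Q}{\Phi_++\Phi_-}\,,&
P_{\textrm{contracting}}&=\frac{\Phi_0-Q}{\Phi_++\Phi_-}\,.
\end{align}

Let us compare this with \eqref{fps}. Suppose that $\psi_L$ and $\psi_R$ are square integrable and of positive frequency in $\phi$. Their Fourier transforms are then supported on $k>0$ and $k<0$ respectively. By Parseval's identity, $n_L=A(\infty)$ and $n_R=-B(\infty)$ are non-negative and equal half their squared Klein-Gordon norms. Up to a common normalization, these are the quantities $\|\Psi_L\|^2$ and $\|\Psi_R\|^2$ of \cite{fps}. The current of each packet may nevertheless point backwards in $\phi$ in some places. The total backflow is
\be
n_B=\int dw\left[\max(-A',0)+\max(B',0)\right]\,.
\en
We have $\Phi_\pm=n_L+n_R+2n_B$ and $Q=n_R-n_L$. Since $\mu_e+\mu_c\geqslant|Q|$, equation \eqref{count} gives $\mu_b\leqslant\min(n_L,n_R)+n_B$.

For a lower bound, note that $\chi$ equals $A$ and $-B$ on the two sides that form $\I^-$, and $A+n_R$ and $n_L-B$ on the two sides that form $\I^+$. Its supremum on $\I^+$ thus exceeds that on $\I^-$ by at least $\min(n_L,n_R)$. Almost every value in between is taken by a transient trajectory with an end on $\I^+$. This trajectory cannot reach $\I^-$, so it bounces. Hence
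\be
\frac{\min(n_L,n_R)}{n_L+n_R+2n_B}\leqslant\Pb\leqslant\frac{\min(n_L,n_R)+n_B}{n_L+n_R+2n_B}\,.
\en
So the standard dynamics also gives a non-zero bounce probability whenever both packets are present. Without backflow the two bounds coincide and give exactly \eqref{fps}. This is the case, for example, if $\psi_L\propto(w+\ii)^{-2}$ and $\psi_R\propto(w-\ii)^{-2}$.

For superpositions of the two frequency sectors, the two approaches can disagree completely. If $\psi_L$ and $\psi_R$ are both proportional to $(w+\ii)^{-2}$, then $j_+\leqslant0$ and $\Pb=0$, while \eqref{fps} gives $1/2$ for equal amplitudes. In the other direction, the wave function \eqref{one} has $\Pb=1$. It lies outside the Hilbert spaces of \cite{fps}, although its flux through every line of constant $\phi$ is positive and has total value one.

\section{Conclusion}
We have shown that the standard Bohmian dynamics for the flat FLRW and Bianchi I models assigns probabilities to singularities without the choice of a clock. The distribution is the quotient of the invariant measure by time translation, taken over the non-recurrent trajectories. Where Huygens' principle holds in minisuperspace, bouncing and recollapsing universes are equally likely, so a singularity has probability at least $1/2$. Where it fails, the bounce probability can take any value, and there are wave functions that guide bouncing universes but no singular ones. No potential or change of quantization is needed for this.

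Our results concern regular wave functions and the conformally covariant ordering, and they leave the relative weight of recurrent universes undetermined. We have also not treated spatial curvature, a cosmological constant or a scalar potential. Such terms generally violate Huygens' principle, but they also change the asymptotic behavior of the trajectories. Whether they allow a bounce probability of one in every dimension remains open.

\end{document}
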